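\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Generic Non-existence of Fisher-KPP Transition Fronts\\ in Several Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On the line, a Fisher-KPP equation has transition fronts whenever its reaction rate is close enough to a constant. We prove that this fails in every dimension $d\ge2$, where it is non-existence of fronts that is typical. It holds almost surely in every non-constant i.i.d.\ medium, and for a generic localized perturbation of a homogeneous medium, however weak. We also find the critical decay rate of such perturbations, which is $(\log|x|)^{-2}$. At this rate there are smooth and arbitrarily small perturbations for which each global in time solution is either a growing bump or a closing hole. If the decay is faster by any power of the logarithm, and the top of the spectrum of the linearization is less than twice the reaction rate at infinity, then transition fronts exist in all directions.
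\end{abstract}

\section{Introduction and main results}

\subsection*{Fisher-KPP transition fronts on the line}

The reaction-diffusion equation
\begin{equation}\label{eq}
u_t=\Delta u+f(x,u),\qquad x\in\R^d,
\end{equation}
describes the invasion of an unstable state $0$ by a stable state $1$, and goes back to Fisher~\cite{Fi} and Kolmogorov-Petrovskii-Piskunov~\cite{KPP}. We call $f$ a {\it KPP reaction} if it is measurable in $x$, uniformly Lipschitz in $u\in[0,1]$, and for some $C_f,\beta>0$ and all $u\in(0,1)$,
\begin{equation}\label{kpp}
f(x,0)=f(x,1)=0,\qquad \inf_x f(x,u)>0,\qquad a(x)u-C_fu^{1+\beta}\le f(x,u)\le a(x)u.
\end{equation}
Here the {\it medium} $a(x)\equiv f_u(x,0)$ satisfies $0<a_-\le a(x)\le a_+<\infty$. The basic example is $f(x,u)=a(x)u(1-u)$. We let
\[
\cL\equiv\Delta+a(x)\qquad\text{and}\qquad\lambda\equiv\sup\sigma(\cL).
\]
A {\it global solution} will always mean a solution $0<u<1$ of \eqref{eq} on $\R\times\R^d$.

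In homogeneous and periodic media, invasions are described by traveling and pulsating fronts, which exist in all dimensions and directions \cite{AW,BH1}. Transition fronts were introduced to play this role in general media, and the first question about them is whether they exist. For $d=1$, Nolen, Roquejoffre, Ryzhik, and Zlato\v s \cite{NRRZ} found that this depends on the strength of the inhomogeneity. If $a-1\ge0$ is compactly supported, then there are fronts for $\lambda<2$ and none for $\lambda>2$. Zlato\v s \cite{Z1} then proved, under slightly different hypotheses on $f$, that fronts exist in any medium on the line with $\lambda<2a_-$, and so whenever $a_+<2a_-$. Random, slowly varying, and almost periodic media on the line have since been studied in \cite{CDS,DHH,HaNa,LXZZ,NR}. By \cite{Z1}, a weak inhomogeneity can never destroy all fronts in one dimension.

\subsection*{Transition fronts in several dimensions}

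From now on $d\ge2$. Following Berestycki and Hamel \cite{BH2}, a global solution is a {\it transition front} if for each $t$ there is an interface $\Sigma_t$, dividing $\R^d$ into open sets $\Omega_t^\pm$, such that $u\to1$ in $\Omega_t^+$ and $u\to0$ in $\Omega^-_t$ as $\dist(x,\Sigma_t)\to\infty$, uniformly in $t$. The interface must lie in a bounded number of graphs. Moreover, the supremum of $\dist(\cdot,\Sigma_t)$ over either set $\Omega_t^\pm\cap\partial B_r(x)$ must tend to infinity with $r$, uniformly in $t$ and $x\in\Sigma_t$. The front has {\it global mean speed} $c$ if $\dist(\Sigma_t,\Sigma_s)/|t-s|\to c$ as $|t-s|\to\infty$.

Our non-existence results only use the following consequence of this definition. For each $\eps>0$ there is $L_\eps<\infty$ such that
\begin{equation}\label{front}
\inf_{B_{L_\eps}(x)}u(t,\cdot)<\eps\quad\text{and}\quad\sup_{B_{L_\eps}(x)}u(t,\cdot)>1-\eps\qquad\text{whenever }u(t,x)=\tfrac12 .
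\end{equation}
Nothing is assumed about the shape, direction, or speed of the front.

When $a$ is constant, global solutions and transition fronts are well understood \cite{AHLTZ,GWZ,HN,Z1}. For non-periodic $a$, the closest result concerns ignition reactions. Zlato\v s \cite{Z2} constructed ignition media in $d\ge2$ without transition fronts, in which the reaction runs around slowly burning regions and leaves pockets behind. He also remarked that for ignition reactions, such pockets appear in solutions of the Cauchy problem even in media of small contrast, and almost surely in random ones. For KPP reactions one has to deal with an infinite-dimensional family of global solutions. These do not move with a speed determined by the medium at the interface, but are driven by exponentially small tails far ahead of it.

\subsection*{Non-existence of transition fronts for arbitrarily weak inhomogeneities}

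We describe a global solution by its {\it arrival time}
\[
T(x)\equiv\inf\{t\,|\,u(t,x)\ge\tfrac12\}.
\]
As in \cite{NRRZ}, we call $u$ {\it bump-like} if $u(t,\cdot)\in L^1(\R^d)$ for each $t$. We call it {\it hole-like} if $\lim_{|x|\to\infty}u(t,x)=1$ for each $t$. Our first result exhibits an asymptotically homogeneous medium that makes the level sets of all global solutions asymptotically round.

\begin{theorem}\label{T1}
For each $d\ge2$ there is a smooth function $a_*$, with
\begin{equation}\label{astar}
1-\frac{10^6}{(\log|x|)^2}\le a_*(x)\le1\qquad\text{for large }|x|,
\end{equation}
such that the following holds for any KPP reaction with $a=a_*$ outside some ball.

(i) There is $C$ such that each global solution of \eqref{eq} satisfies
\begin{equation}\label{round}
|T(x)-T(y)|\le\frac{Cr}{\log r}\qquad\text{whenever }|x|=|y|=r\ge2 .
\end{equation}
No transition front exists.

(ii) If $\lambda>1$, then each global solution is either bump-like or hole-like.
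\end{theorem}

{\it Remarks.} 1. The ball is arbitrary, and all derivatives of $a_*$ tend to $0$ at infinity. So $a-1$ can be arbitrarily small in any $C^n$ norm, with either $\lambda=1$ or (after adding a low and wide bump) $\lambda>1$ arbitrarily close to $1$.
\smallskip

2. In (ii), $u(t,x)$ has the same limit in all directions as $|x|\to\infty$. Thus no global solution connects $0$ and $1$ at spatial infinity, even if one drops all requirements on its width.
\medskip

The next theorem shows that absence of fronts is the rule.

\begin{theorem}\label{T2}
Let $d\ge2$.

(i) Let $a$ be constant on each cube $z+[0,1)^d$, $z\in\mathbb Z^d$, with values that are non-constant i.i.d.\ random variables in $[a_-,a_+]$. Then almost surely no KPP reaction with medium $a$ admits a transition front.

(ii) Let $X$ be the Baire space of continuous $a>0$ with $\lim_{|x|\to\infty}a(x)=1$, equipped with the uniform metric. For all $a$ in a dense $G_\delta$ subset of $X$, no KPP reaction with medium $a$ admits a transition front.
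\end{theorem}

\subsection*{Existence of transition fronts and the critical decay rate}

We next show that the condition $\lambda<2$ does give fronts in all dimensions, with the range of speeds found in \cite{NRRZ}, as soon as the inhomogeneity decays a little faster than in \eqref{astar}.

\begin{theorem}\label{T3}
Let $f$ be a KPP reaction with $|a(x)-1|\le\omega(|x|)$, where $\omega$ is non-increasing and
\begin{equation}\label{dini}
\int_1^\infty\sqrt{\omega(r)}\,\frac{dr}r<\infty .
\end{equation}
If $\lambda<2$, then for each unit vector $e$ and each $c\in(2,\lambda/\sqrt{\lambda-1})$ (each $c>2$ if $\lambda=1$) there is a transition front with global mean speed $c$. Its interfaces are uniformly Lipschitz graphs over $e^\perp$, and
\[
T(x+z)-T(x)=\frac{z\cdot e}c+o(|z|)\qquad\text{as $|z|\to\infty$, uniformly in $x$.}
\]
\end{theorem}

\begin{corollary}
Let $d\ge2$ and $p>0$. Transition fronts exist for all KPP reactions with $\lambda<2$ and $a(x)=1+O((\log|x|)^{-p})$ if and only if $p>2$.
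\end{corollary}

{\it Remark.} We do not decide the cases in which \eqref{dini} fails while $\omega(r)(\log r)^2$ stays small. The constant $10^6$ has not been optimized.
\medskip

Let us explain where the exponent $2$ comes from. Suppose that the reaction rate in a thin channel exceeds that of its surroundings by $\omega$. Traveling at an angle $\theta$ to the radial direction lengthens a path by a relative amount of order $\theta^2$. So the channel attracts a solution on its way to the origin as long as $\theta\lesssim\sqrt\omega$. A spiral of this pitch turns by about $\sqrt\omega$ in each dyadic annulus, and \eqref{dini} says that the total turning is finite. If instead $\omega(r)$ is a large multiple of $(\log r)^{-2}$, a spiral can turn by the angle $\pi$ between the radii $r^{6/5}$ and $r$. We build a web of channels which joins every direction at the larger radius to every direction at the smaller one, by routes of exactly equal length. Whatever enters the web then leaves it from all sides at once. Equal lengths give equal attenuation for all exponential tails, so one web works for all solutions.

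The picture of KPP propagation along optimal paths is due to Freidlin \cite{Fr} and Evans and Souganidis \cite{ES}, and our barriers use exponential weights in the manner of Agmon \cite{Ag}. From \cite{NRRZ} we take the idea of turning non-arrival at one point into upper bounds at earlier times. Networks of fast channels are familiar in first passage percolation \cite{HM}, and a square root like that in \eqref{dini} appears in the regularity of geodesics of H\"older metrics \cite{LY}.

Section~\ref{S2} contains two estimates valid in any medium. Theorems \ref{T1} and \ref{T2} are derived in Sections \ref{S3} and \ref{S4} from Proposition~\ref{P}, whose proof is in Section~\ref{S6}. Theorem~\ref{T3} is proved in Section~\ref{S5}.

\section{Arrival times and fast channels}\label{S2}

In this section $u$ is any global solution, and the constants depend only on $d$ and $f$.

\begin{lemma}\label{L1}
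The function $T$ is finite, and for each $\eps>0$ we have
\begin{align}
&u(t+s,x)\ge C^{-1}e^{-s}u(t,y)\quad\text{if $s\ge2$ and $|x-y|\le s$},\label{H}\\
&|T(x)-T(y)|\le C(1+|x-y|),\label{lip}\\
&T(x)\le t+C(1+|\log u(t,x)|),\label{before}\\
&u(t,x)\ge1-\eps\quad\text{if }t\ge T(x)+C_\eps.\label{after}
\end{align}
\end{lemma}

\begin{proof}
The parabolic Harnack inequality gives $u(t+1,\cdot)\ge C^{-1}u(t,y)$ on $B_1(y)$. Since $f\ge0$, comparison with the heat equation yields \eqref{H}.

Let $\psi$ be the principal Dirichlet eigenfunction of $-\Delta$ on $B_\rho$, with $\max\psi=1$ and $\rho$ so large that the eigenvalue is below $a_-/4$. By \eqref{kpp}, positive multiples of $e^{a_-t/2}\psi(\cdot-x)$ are subsolutions as long as they stay below some $\sigma>0$. This and \eqref{H} show that $u\ge\sigma\psi(\cdot-x)$ at some time before $t+C(1+|x-y|+|\log u(t,y)|)$. The solution of $v_t=\Delta v+\inf_xf(x,v)$ with initial datum $\sigma\psi$ converges locally uniformly to $1$ \cite{AW}. Hence
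\[
u(t',x)\ge1-\eps\qquad\text{for all }t'\ge t+C(|x-y|+|\log u(t,y)|)+C_\eps .
\]
This gives $T<\infty$, and also $T>-\infty$ because $u<1$. So $u(T(x),x)=\frac12$, and \eqref{lip}--\eqref{after} follow.
\end{proof}

For $s,\ell\ge0$ let
\[
I(s,\ell)\equiv\max_{0\le k\le1}\big[k\ell-(1+k^2)s\big].
\]
This function is non-decreasing and $1$-Lipschitz in $\ell$, and $2$-Lipschitz in $s$. It satisfies
\begin{equation}\label{I}
\max\{-s,\ell-2s\}\le I(s,\ell)\le\frac{\ell^2}{4s}-s,
\end{equation}
with equality on the right when $\ell\le2s$. The next lemma says that if $u$ has not yet arrived at one end of a channel, then earlier it was small at the other end.

\begin{lemma}\label{L2}
There are $\eta_0,C_0>0$ with the following property. Let $\xi$ be a polygonal path from $z'$ to $x$, with length $\ell$ and at most $n\ge1$ straight pieces. Assume that $a\ge1-\eta^2$ within distance $1/\eta$ of $\xi$, for some $\eta\in(0,\eta_0]$. If $T(x)\ge C_0(n/\eta+\eta^2S)$, then
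\begin{equation}\label{channel}
\log u(-s,z)\le I(s,\ell)+3|z-z'|\qquad\text{for all $s\in[0,S]$ and $z\in\R^d$.}
\end{equation}
\end{lemma}

\begin{proof}
Let $D\equiv|z-z'|$, $w\equiv1/\eta$, and $\sigma\equiv s-D$. If $\sigma\le\ell/2$, then the right side of \eqref{channel} is non-negative by \eqref{I}. So let $\sigma>\ell/2$ and assume that \eqref{channel} fails. Then \eqref{H} with time lag $D+w$ gives, for small $\eta_0$,
\[
u(w-\sigma,\cdot)\ge C^{-1}e^{I(s,\ell)+2D-w}\ge e^{I(\sigma,\ell)-2w}\qquad\text{on }B_w(z').
\]
Let $\xi(t)$ run through the path during $t\in[w-\sigma,w]$ with the constant speed $v\equiv\ell/\sigma<2$. Note that $I(\sigma,\ell)=-(1-v^2/4)\sigma$. Let $\psi$ and $\mu$ be the principal Dirichlet eigenfunction and eigenvalue of $-\Delta$ on $B_1$, with $\psi(0)=1$. On $B_w(\xi(t))$ define
\[
\underline u(t,y)\equiv e^{m(t)-\dot\xi(t)\cdot(y-\xi(t))/2}\,\psi\big(\eta(y-\xi(t))\big).
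\]
Here $m(w-\sigma)=I(\sigma,\ell)-3w$, we take $m'=1-v^2/4-(\mu+2)\eta^2$ on the straight pieces, and $m$ drops by $2w$ at each corner. Then $\underline u\le u$ initially, $\underline u$ does not jump up at corners, and between them
\[
\underline u_t-\Delta\underline u=(1-2\eta^2)\underline u .
\]
Since $m\le-3w$, we have $\underline u\le e^{-2w}$. Thus $C_f\underline u^\beta\le\eta^2$ for small $\eta_0$, and $\underline u$ is a subsolution of \eqref{eq}. It follows that
\[
\log u(w,x)\ge m(w)\ge-3nw-(\mu+2)\eta^2S.
\]
By \eqref{before}, this contradicts the hypothesis on $T(x)$ if $C_0$ is large.
\end{proof}

\section{Lenses and non-existence of fronts: The proofs of Theorems \ref{T1}(i) and \ref{T2}}\label{S3}

\subsection*{Webs and lenses}

Let $\theta\le\frac1{16}$, and let {\it pitches} $\theta_j\in[\theta/2,\theta]$ be given for the {\it levels} $j$ in an interval of integers. Let $\cN_j$ be a maximal $\theta_j^2$-separated subset of the unit sphere, in the angular distance. The points of $2^j\cN_j$ are the {\it nodes} of level $j$.

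Consider a line at distance $b_j\equiv\theta_j2^j$ from the origin. On either half of it, $(|x|^2-b_j^2)^{1/2}$ is an arclength parameter. As $|x|$ grows from $2^j$ to $2^{j+1}$, the direction of $x$ turns by
\[
\arcsin\theta_j-\arcsin(\theta_j/2)\in[\theta_j/2,\theta_j].
\]
For each $\nu\in\cN_j$ and $\nu'\in\cN_{j+1}$ at an angle of at most $\theta_j/2$, we join $2^j\nu$ to $2^{j+1}\nu'$ by an {\it edge}, lying in a plane through $0,\nu,\nu'$. The edge leaves $2^j\nu$ outward along such a line. At some radius it switches to the other such line through the current point, which turns in the opposite sense. By continuity, this radius can be chosen so that the edge ends at $2^{j+1}\nu'$. The union $\Gamma$ of all edges is a {\it web}, and $\Gamma^\rho$ will denote its closed $\rho$-neighborhood.

Define $h$ by $h(0)=0$, with $h'(\rho)=(1-b_j^2/\rho^2)^{-1/2}$ between levels $j$ and $j+1$, and $h'=1$ elsewhere. Then $1\le h'\le1+\theta^2$, and the web has the following properties.

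\begin{itemize}
\item[(W1)] The function $h(|x|)$ is an arclength parameter on each edge.
\item[(W2)] Each node has an edge to each adjacent level. Any two nodes whose levels differ by at least $26/\theta$ are joined by a path in $\Gamma$ along which $|x|$ is monotone.
\item[(W3)] Each $x$ between the first and last levels is within $2\theta|x|$ of some $x'\in\Gamma$ with $|x'|=|x|$.
\end{itemize}
Only the second claim in (W2) needs an argument. If the levels differ by $n\ge26/\theta$, divide a shortest arc between the two directions into $n$ equal parts, and replace each division point by a nearest point of the corresponding $\cN_j$. Consecutive points are then at an angle of at most $\pi/n+2\theta^2\le\theta/4\le\theta_j/2$.

For a small $\theta>0$ and an integer $m\ge100/\theta$, let
\begin{equation}\label{par}
r\equiv2^m,\quad R\equiv2^{\lceil30/\theta\rceil}r,\quad E\equiv\theta r,\quad\eta\equiv E/R,\quad N\equiv\theta^{-4d},\quad W\equiv E/N .
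\end{equation}
Let $R_0$ be the largest power of $2$ not exceeding $E$, and let $A\equiv\{R_0\le|x|\le2R\}$. Since $2^{100/\theta}\le r$, for small $\theta$ we have
\begin{equation}\label{sizes}
R\le2r^{1.3},\qquad r^{-0.31}\le\eta\le\theta^2,\qquad R_0\ge W\ge r^{0.9}\ge\eta^{-2}.
\end{equation}
A web with levels running from radius $R_0$ to radius $2R$ has $O(1/\theta)$ levels, each with $O(\theta^{-2(d-1)})$ nodes. So for small $\theta$ it consists of at most $N$ segments. We say that $a$ has a {\it $\theta$-lens of radius $r$} centered at the origin if for some such web $\Gamma$,
\begin{equation}\label{lens}
a\le1\ \text{ on }A,\qquad a\ge1-\eta^2\ \text{ on }\Gamma^{1/\eta},\qquad a\le1-40\theta^2\ \text{ on }A\setminus\Gamma^W .
\end{equation}
Lenses with other centers are defined by translation. The medium is arbitrary elsewhere. The following is our main estimate.

\begin{proposition}\label{P}
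There are $\theta_0,C>0$, depending only on $d$ and $f$, such that if $a$ has a $\theta$-lens of radius $r$ centered at $x_0$, with $\theta\le\theta_0$, then each global solution satisfies
\[
|T(x)-T(y)|\le C\theta r\qquad\text{whenever }|x-x_0|=|y-x_0|\le r .
\]
\end{proposition}

We postpone its proof to Section~\ref{S6} and first draw the consequences.

\begin{corollary}\label{C}
If $a$ has $\theta$-lenses with arbitrarily small $\theta$, then no global solution satisfies \eqref{front}.
\end{corollary}

\begin{proof}
Assume that $u$ does. We claim that for some $L$, each $B_L(x)$ contains points $x^\pm$ with
\begin{equation}\label{slope}
T(x^+)\ge T(x)+1\qquad\text{and}\qquad T(x^-)\le T(x)-1.
\end{equation}
Let $t\equiv T(x)$ and $L\equiv L_\eps$, and pick $x^\pm\in B_L(x)$ with $u(t,x^+)<\eps$ and $u(t,x^-)>1-\eps$. The Harnack inequality for $1-u$ gives $u(t-1,x^-)\ge1-C\eps\ge\frac12$ for small $\eps$, which is the second claim. The Harnack inequality for $u$ gives $u(t-1,\cdot)\le C_\rho\eps$ on $B_\rho(x^+)$. Take $\rho$ large and then $\eps$ small, independently of $x$. Comparison with $v_t=\Delta v+a_+v$ then yields $u(t+1+C_{1/2},x^+)<\frac12$, and the first claim follows from \eqref{after}.

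Now start at the center $x_0$ of a lens and iterate $x\mapsto x^+$. As $T$ is locally bounded, the iterates leave $B_r(x_0)$, and this takes at least $r/L$ steps. By \eqref{lip}, there is a point of $\partial B_r(x_0)$ where $T\ge T(x_0)+r/L-C(1+L)$. Iterating $x\mapsto x^-$ gives another where $T\le T(x_0)-r/L+C(1+L)$. Proposition~\ref{P} now implies
\[
r/L\le C(1+L)+C\theta r .
\]
This is false for small $\theta$ because $r\ge2^{100/\theta}$.
\end{proof}

\subsection*{The proof of Theorem \ref{T1}(i)}

Let $\Gamma_*$ be the infinite web built as above with pitches $\theta_j\equiv120/j$ for $j\ge2000$. For large $|x|$ let
\[
a_*(x)\equiv1-\frac{10^6\chi(x)}{(\log|x|)^2},
\]
and extend it smoothly to $\R^d$. Here $0\le\chi\le1$ is smooth with bounded derivatives, $\chi=0$ where $\dist(x,\Gamma_*)\le|x|^{1/2}$, and $\chi=1$ where $\dist(x,\Gamma_*)\ge2|x|^{1/2}$.

We claim that for each large $m$ and $\theta\equiv150/m$, the medium $a_*$ has a $\theta$-lens of radius $2^m$ centered at the origin, with $\Gamma\equiv\Gamma_*\cap A$. The levels in $A$ satisfy $0.9m\le j\le1.25m$, so $\theta_j\in[\theta/2,\theta]$. The first condition in \eqref{lens} is obvious. The second holds because $1/\eta\le(R_0/2)^{1/2}$ by \eqref{sizes}. For the third, note that each $p\in\Gamma_*$ is within $2\dist(p,A)$ of $\Gamma$, as we see by following edges from $p$ towards $A$. So for $x\in A\setminus\Gamma^W$,
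\[
\dist(x,\Gamma_*)\ge W/3\ge2(2R)^{1/2}.
\]
Hence $\chi(x)=1$, and $\log|x|\le m$ gives $1-a_*(x)\ge10^6m^{-2}\ge40\theta^2$.

For large $m$ these are also lenses of $a$. Now \eqref{round} follows from Proposition~\ref{P} (and from \eqref{lip} for bounded $r$), and Corollary~\ref{C} excludes transition fronts. \hfill$\qed$

\subsection*{The proof of Theorem \ref{T2}}

(i) After scaling space and time, which only changes the size of the cubes, we can assume that the essential supremum of the random variables is $1$. Fix a small $\theta$, some $m\ge100/\theta$, and a web $\Gamma$ in $A$. Consider the event that $a\ge1-\eta^2$ on all cubes meeting $\Gamma^{1/\eta}$, and $a\le1-40\theta^2$ on all other cubes meeting $A$. It involves finitely many cubes, and it has positive probability for small $\theta$ because the variables are non-constant. On it \eqref{lens} holds, since $W-1/\eta$ exceeds the diameter of a cube. By independence, almost surely some translate of this event occurs. Taking a sequence $\theta\to0$, we conclude by Corollary~\ref{C}.

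(ii) Let $U_n$ be the interior of the set of those $a\in X$ that have a $\theta$-lens with some $\theta\le1/n$. By Corollary~\ref{C}, it suffices to show that $U_n$ is dense. Given $a\in X$ and $\delta>0$, pick a small $\theta\le1/n$ with $41\theta^2<\delta$, as well as $m$ and $\Gamma$ as above. Move the origin so far away that $|a-1|<\delta$ on $B_{4R}$. On $B_{3R}$, replace $a$ by a continuous function with values in $[1-41\theta^2,1-\eta^2/2]$, equal to the upper value on $\Gamma^{1/\eta}$ and to the lower one off $\Gamma^W$. Interpolate on $B_{4R}\setminus B_{3R}$. This changes $a$ by at most $2\delta$, and each function within $\eta^2/2$ of the result satisfies \eqref{lens}. \hfill$\qed$

\section{Bump-like and hole-like solutions: The proof of Theorem~\ref{T1}(ii)}\label{S4}

In this section constants may depend on $u$. If $\limsup_{|x|\to\infty}T(x)/|x|<0$, then $u$ is hole-like by \eqref{after}. Otherwise \eqref{round} yields radii $r_n\to\infty$ such that
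\begin{equation}\label{late}
\inf_{|x|=r_n}T(x)\ge-o(r_n).
\end{equation}
We will show that $u$ is then bump-like.

Fix $\lambda'\in(1,\lambda)$ and a ball $B_\rho$ on which the principal Dirichlet eigenvalue of $\cL$ exceeds $\lambda'$. Let $\psi$ be the eigenfunction, with $\max\psi=1$. For a small $\sigma>0$ and any $t_0$, the function $\sigma e^{\lambda'(t-t_0)}\psi$ is a subsolution for $t\le t_0$. Choose $t_0$ with $u(t_0,0)<\sigma\psi(0)$. The comparison principle and $u\le1$ then give $\inf_{B_\rho}u(t,\cdot)\le e^{\lambda'(t-t_0)}$ for all $t$. By \eqref{H},
\begin{equation}\label{core}
u(t,z)\le Ce^{\lambda't+(1+\lambda')|z|}\qquad\text{on }\R\times\R^d .
\end{equation}

Pick a small $\kappa\in(0,1)$ and then $K\ge1$ so that $(\lambda'-1)K\ge(1+\lambda')(1+2\kappa K)+2$. Write $r\equiv r_n$ and $s\equiv Kr$. We claim that for large $n$,
\begin{equation}\label{gain}
\log u(-s,z)\le I(s,|z|)-\kappa r/2\qquad\text{for all }z\in\R^d .
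\end{equation}
If $|z|\le r+2\kappa s$, then \eqref{core} gives $u(-s,z)\le Ce^{-s-2r}$, which suffices. If $|z|>r+2\kappa s$, we apply Lemma~\ref{L2} to the solution $u(t-\kappa r/4,\cdot)$ and the segment from $z$ to $rz/|z|$. We take $S=s$ and a fixed $\eta\le\eta_0$ with $C_0\eta^2K\le\kappa/8$. The hypotheses hold for large $n$, uniformly in $z$, because of \eqref{late} and \eqref{astar}. We obtain
\[
\log u(-s,z)\le I(s-\kappa r/4,|z|-r)\le I(s,|z|-r)+\kappa r/2 .
\]
The maximum defining $I(s,|z|-r)$ is attained at some $k\ge\kappa$. So $I(s,|z|-r)\le I(s,|z|)-\kappa r$, and \eqref{gain} follows.

The function
\[
V(t,z)\equiv\int_{|p|\le1}e^{p\cdot z+(1+|p|^2)t}\,dp
\]
solves $V_t=\Delta V+V$, and $V(-s,z)\ge C^{-1}(s+|z|)^{-d}e^{I(s,|z|)}$. Hence $u(-s,\cdot)\le e^{-\kappa r/4}V(-s,\cdot)$ for large $n$. This follows from \eqref{gain} when $|z|\le3s$, and from $u\le1$ and $I(s,|z|)\ge|z|/3$ otherwise. Fix $R_*$ such that $a\le1$ outside $B_{R_*}$. We now have
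\[
u(t,z)\le e^{-\kappa r/4}V(t,z)+Ce^{\lambda't-\sqrt{\lambda'-1}\,|z|}\qquad\text{for $t\ge-s$ and $|z|\ge R_*$.}
\]
Indeed, the right side is a supersolution in this region, and by \eqref{core} it dominates $u$ on $|z|=R_*$, with $C$ independent of $n$. Taking $n\to\infty$ removes the first term, so $u$ is bump-like. \hfill$\qed$

\section{Fronts in all directions: The proof of Theorem~\ref{T3}}\label{S5}

Let $\gamma\in(\lambda,2)$ be such that $c=\gamma/\sqrt{\gamma-1}$, and let $k\equiv\sqrt{\gamma-1}\in(0,1)$. The main step is to find a plane wave for the linearized equation. Note that $a-1$ need not be integrable along rays, so this wave need not be comparable to $e^{-kx\cdot e}$.

\begin{lemma}\label{L3}
There is a positive solution $\phi=e^{-k\Phi}$ of $\cL\phi=\gamma\phi$ on $\R^d$ such that
\begin{equation}\label{plane}
\Phi(x+z)-\Phi(x)=z\cdot e+o(|z|)\qquad\text{as $|z|\to\infty$, uniformly in $x$.}
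\end{equation}
\end{lemma}

Let us first derive the theorem from this, by a sub- and supersolution argument adapted from \cite{NRRZ,Z1}. Positive solutions of $\Delta\psi=k^2\psi$ on $\R^d$ are superpositions of the functions $e^{k\nu\cdot x}$ with $|\nu|=1$, so they satisfy $|\nabla\psi|\le k\psi$. Since $a\to1$, the Harnack inequality and elliptic regularity give $\limsup_{|x|\to\infty}|\nabla\log\phi|\le k$. Let $v\equiv e^{\gamma t}\phi$, and fix $p\in(1,1+\beta]$ with $pk^2<1$. Then
\[
(\partial_t-\cL)v^p=(p-1)\big(a-p|\nabla\log\phi|^2\big)v^p\ge C^{-1}v^p
\]
outside some ball $B$. The function $g\equiv(p\gamma-\cL)^{-1}\mathbf 1_B$ is positive and tends to $0$ at infinity. By the maximum principle outside a large ball, $g=O(e^{-k'|x|})$ for each $k'<\sqrt{p\gamma-1}$. As
\[
p\gamma-1-p^2k^2=(p-1)(1-pk^2)>0,
\]
we can take $k'>pk$, and so $g\le C\phi^p$. For large $C'$, the function $\tilde v\equiv v^p+C'e^{p\gamma t}g$ therefore satisfies
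\[
v^p\le\tilde v\le Cv^p\qquad\text{and}\qquad(\partial_t-\cL)\tilde v\ge C^{-1}v^p\qquad\text{on }\R\times\R^d .
\]
Let $\underline u\equiv(v-K\tilde v)_+$ with a large $K\ge1$. Where $\underline u>0$ we have $v<1$, and hence $(\partial_t-\cL)\underline u\le-C_f\underline u^{1+\beta}$. So $\underline u$ is a subsolution of \eqref{eq}, lying below the supersolution $\min\{v,1\}$. The solutions equal to $\underline u$ at time $-n$ converge along a subsequence to a solution $u$ between the two, and $0<u<1$ by the strong maximum principle. For a small fixed $\sigma>0$ we have $\underline u\ge\sigma/2$ wherever $v=\sigma$. This, \eqref{before}, and $u\le v$ show that $T-\Phi/c$ is bounded.

Let $\tilde\Phi$ be a mollification of $\Phi$ at a large fixed scale. Then $\tilde\Phi-\Phi$ is bounded, and $|\nabla\tilde\Phi-e|\le\frac12$ by \eqref{plane}. So the sets $\Sigma_t\equiv\{\tilde\Phi=ct\}$ are uniformly Lipschitz graphs over $e^\perp$, and $\dist(x,\Sigma_t)$ is comparable to $|\tilde\Phi(x)-ct|$. By \eqref{before} and \eqref{after}, $u$ is a transition front with these interfaces. Its global mean speed is $c$ by \eqref{plane}. \hfill$\qed$

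\subsection*{The proof of Lemma \ref{L3}}

Fix $\gamma'\in(\lambda,\gamma)$ and consider only $n$ with $\omega(n)\le\gamma-\gamma'$. Let $a_n\equiv a$ on $B_n$ and $a_n\equiv1$ elsewhere, and let $\cL_n\equiv\Delta+a_n$. Then $\gamma-a_n\ge\gamma'-a$, so $\gamma$ lies above the spectrum of $\cL_n$. The function
\begin{equation}\label{phin}
\phi_n\equiv e^{-kx\cdot e}+(\gamma-\cL_n)^{-1}\big[(a_n-1)e^{-kx\cdot e}\big]
\end{equation}
solves $\cL_n\phi_n=\gamma\phi_n$, and its second term is in $L^2\cap L^\infty$. The negative part of $\phi_n$ is thus an $L^2$ subsolution, so it vanishes. Hence $\phi_n=e^{-k\Phi_n}>0$, and $|\nabla\Phi_n|\le C$ by the Harnack inequality and elliptic regularity. Here and below $C$ is independent of $n$.

We will need to know that $\phi_n$ is exponentially large somewhere on each large sphere. Let $Y_\kappa(x)$ be the mean of $e^{\kappa\nu\cdot x}$ over $|\nu|=1$. Then $\Delta Y_\kappa=\kappa^2Y_\kappa$, and $Y_\kappa(x)\ge C^{-1}|x|^{-d}e^{\kappa|x|}$ for $|x|\ge1$. If $0<\kappa^2<\gamma'-1$ and both the ball $B$ and $C'$ are large, then $Y_\kappa+C'(\gamma'-\cL)^{-1}\mathbf 1_B$ is a positive supersolution for $\gamma'-\cL$, and so for each $\gamma-\cL_n$. The maximum principle now gives
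\begin{equation}\label{escape}
\min_{|y|=\rho}\Phi_n(y)\le\Phi_n(0)-C^{-1}\rho+C\qquad\text{for all }\rho>0 .
\end{equation}

\subsubsection*{An approximate eikonal equation}

Let $\eps(\ell)\equiv C(\omega(\sqrt\ell)+\ell^{-1/4})$ with a large $C$. We claim that for all large $\ell$ and all $x$ and $n$,
\begin{align}
|\Phi_n(x)-\Phi_n(y)|&\le|x-y|+\ell\eps(\ell)\qquad\text{if }|x-y|\le\ell,\label{e1}\\
\min_{|y-x|\le\ell}\Phi_n(y)&\le\Phi_n(x)-\ell+\ell\eps(\ell).\label{e2}
\end{align}
Let $\rho\equiv\sqrt\ell$ and $k_\pm\equiv(k^2\pm\omega(\rho))^{1/2}$. If $|x|\ge3\rho$, then $k_-^2\le\gamma-a_n\le k_+^2$ on $B_{2\rho}(x)$. We compare $\phi_n$ on $B_\rho(x)$ with the supersolution $Y_{k_-}(y-x)$. We also compare it on $B_{2\rho}(x)\setminus B_1(x)$ with the subsolution
\[
|y-x|^{1-d}e^{-k_+|y-x|}-(2\rho)^{1-d}e^{-2k_+\rho}.
\]
With $\delta\equiv C(\rho\,\omega(\rho)+\log\rho)$, this yields
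\begin{equation}\label{step}
\min_{|y-x|=\rho}\Phi_n(y)\le\Phi_n(x)-\rho+\delta\qquad\text{and}\qquad\max_{|y-x|=\rho}\Phi_n(y)\le\Phi_n(x)+\rho+\delta .
\end{equation}
To get \eqref{e1}, cut the segment from $x$ to $y$ into pieces of length $\rho$ and a remainder. Use $|\nabla\Phi_n|\le C$ on the remainder and on the at most seven pieces starting in $B_{3\rho}$, and use \eqref{step} on the others.

To get \eqref{e2}, start at $x$ and make $\lfloor\rho\rfloor$ steps given by the first inequality in \eqref{step}. If the current point lies in $B_{3\rho}$, first jump to a point $y_*$ with $|y_*|\le C\rho$ and $\Phi_n(y_*)<\inf_{B_{3\rho}}\Phi_n$, which exists by \eqref{escape}. There is at most one jump because $\Phi_n$ decreases at each step. We end within $\ell+C\rho$ of $x$, and moving back into $\overline{B_\ell(x)}$ changes $\Phi_n$ by at most $C\rho$. This proves \eqref{e2}.

\subsubsection*{The direction of descent}

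Fix $x$, $n$, and a large $\ell$, and let $\ell_j\equiv2^j\ell$. Let $z_0$ be a minimizer in \eqref{e2}. Recursively, let $z_{j+1}$ be a minimizer in \eqref{e2} with $z_j,\ell_j$ in place of $x,\ell$. Then $\nu_j\equiv(z_j-x)/\ell_j$ satisfies $|\nu_j|\le1$. With $\eps_j\equiv2\sum_{i\le j}2^{i-j}\eps(\ell_i)$, we obtain from \eqref{e2} and \eqref{e1}
\begin{equation}\label{drop}
\Phi_n(x)-\Phi_n(z_j)\ge(1-\eps_j)\ell_j\qquad\text{and}\qquad|\nu_j|\ge1-\eps_j .
\end{equation}
Since $\nu_{j+1}$ is the midpoint of $\nu_j$ and another vector in the closed unit ball, the parallelogram law gives
\[
|\nu_{j+1}-\nu_j|^2\le1-|\nu_{j+1}|^2\le2\eps_{j+1}.
\]
Therefore
\[
\sum_{j\ge0}|\nu_{j+1}-\nu_j|\le C\sum_{j\ge0}\sqrt{\eps(2^j\ell)}\equiv\tau(\ell),
\]
and \eqref{dini} shows that $\tau(\ell)\to0$ as $\ell\to\infty$. So $\nu_j$ converges to a unit vector. This vector is $-e$, because \eqref{drop} gives $\phi_n(z_j)\ge e^{(k-o(1))\ell_j}$ as $j\to\infty$, while the second term in \eqref{phin} is bounded. Hence $|\nu_0+e|\le\tau(\ell)$, and
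\begin{equation}\label{mono}
\Phi_n(x)-\Phi_n(x-\ell e)\ge\big(1-\eps(\ell)-C\tau(\ell)\big)\ell .
\end{equation}

Let $\phi=e^{-k\Phi}$ be a locally uniform subsequential limit of $\phi_n/\phi_n(0)$. Then $\Phi$ is Lipschitz and satisfies \eqref{e1} and \eqref{mono}. Let $F$ be any limit of functions $z\mapsto[\Phi(x_i+\rho_iz)-\Phi(x_i)]/\rho_i$ with $\rho_i\to\infty$. It is $1$-Lipschitz, $F(0)=0$, and $F(z+te)=F(z)+t$ for all $t$. Taking $t\to\pm\infty$ in $|F(z)+t|\le|z+te|$ gives $F(z)=z\cdot e$. This proves \eqref{plane}. \hfill$\qed$

\section{Level sets inside a lens: The proof of Proposition~\ref{P}}\label{S6}

We take $x_0=0$ and use the notation \eqref{par}, together with $S\equiv R/\eta$. The parameters were chosen so that all errors below are of order $E=\theta r$. Indeed, by \eqref{sizes},
\begin{equation}\label{budget}
\eta^2S=R^2/S=NW=E,\qquad N/\eta\le E,\qquad R_0\le E,\qquad\log S\le E .
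\end{equation}
By \eqref{lip} and (W3), it suffices to prove that
\begin{equation}\label{goal}
T(y)\ge T(x)-CE\qquad\text{when $x\in\Gamma$ and $|y|=|x|\le r$.}
\end{equation}
Fix such an $x$, and shift time so that $T(x)=4C_0E$. By \eqref{lens} and \eqref{budget}, Lemma~\ref{L2} then applies for all $s\in[0,2S]$ to each path in $\Gamma$ that ends at $x$ and has at most $2N$ straight pieces. We will use it to bound $u$ far from $x$ in space or time, and then carry these bounds back to the sphere $|y|=|x|$ by a nearly radial supersolution.

\subsubsection*{Bounds obtained from the channels}

Let $\ell(z)\equiv\big|h(|z|)-h(|x|)\big|$ and
\[
Q(s,z)\equiv\frac{6\theta^2}R(|z|-R)_+^2+12\eta(s-S)_+ .
\]
Let $Z$ be the closed set of all $(s,z)\in[0,2S]\times A$ that satisfy one of (a)--(e) below. We claim that
\begin{equation}\label{apriori}
\log u(-s,z)\le I(s,\ell(z))+Q(s,z)+CE\qquad\text{on }Z.
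\end{equation}
First note that by (W1) and (W2), each $z'\in\Gamma$ with $|z'|>R/2$ is joined to $x$ by a monotone path in $\Gamma$ of length exactly $\ell(z')$.

(a) $|z|=R_0$. Descending from $x$ along edges, we reach a node $z'$ with $|z'|=R_0$ by a path of length $\ell(z)$. Since $|z-z'|\le2E$, Lemma~\ref{L2} gives \eqref{apriori}.

(b) $|z|=2R$. Take a node $z'$ with $|z'|=2R$ and $|z-z'|\le2\theta^2R$. Then $3|z-z'|\le Q(s,z)$.

(c) $z\in\Gamma^W$ and $|z|\ge R$. Take $z'\in\Gamma$ with $|z-z'|\le W$. Then $|z'|>R/2$ and $\ell(z')\le\ell(z)+2W$.

(d) $z\in\Gamma^W$ and $s\ge S$. Each $z'\in\Gamma$ is joined to $x$ through a node of the last level, by a path of length $\ell\le8R$ with at most $2N$ pieces. By \eqref{I} and \eqref{budget},
\[
I(s,\ell)\le16E-s\le I(s,\ell(z))+16E .
\]
It remains to choose $z'$ with $|z-z'|\le W$.

(e) $s=2S$. Argue as in (d) with any $z'\in\Gamma$, using $3|z-z'|\le12R\le Q(2S,z)$.

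\subsubsection*{A phase function adapted to the web}

We now construct a smooth $\Psi$ such that
\begin{equation}\label{Psi}
|\Psi(z)-h(|z|)|\le CE,\quad|\Delta\Psi|\le C\eta^2,\quad|\nabla\Psi|\le1+\theta^2\ \text{ on }\R^d,\quad|\nabla\Psi|\le1\ \text{ on }\Gamma^W .
\end{equation}
Let $\zeta\equiv1$ on $\Gamma^{2W}$ and $\zeta\equiv1+\theta^2$ elsewhere. Let $d_\zeta(z',z)$ be the infimum of $\int_\xi\zeta\,|d\xi|$ over Lipschitz paths $\xi$ from $z'$ to $z$. The point is that little can be gained by cutting corners inside the channels or by hopping between them:
\begin{equation}\label{short}
h(|z|)-h(|z'|)\le d_\zeta(z',z)+8NW .
\end{equation}
To see this, let $p,q$ lie in the $2W$-neighborhood of a single segment of $\Gamma$. Their nearest points on the segment are at most $|p-q|$ apart. So (W1) and $h'\le2$ give
\[
h(|q|)-h(|p|)\le|p-q|+8W .
\]
Given a path $\xi$, apply this to the first point $p$ at which $\xi$ meets one of these neighborhoods, and to the last point $q$ of $\xi$ in the same neighborhood. Repeat with the rest of $\xi$ and the remaining neighborhoods. This ends after at most $N$ rounds. The parts of $\xi$ not lying between such pairs avoid $\Gamma^{2W}$, and there $h'\le\zeta$. Summing up proves \eqref{short}.

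By \eqref{short}, the function $\Psi_0(z)\equiv\inf_{z'}[h(|z'|)+d_\zeta(z',z)]$ is within $8E$ of $h(|z|)$. It is $(1+\theta^2)$-Lipschitz, and $|\nabla\Psi_0|\le1$ a.e.\ in the interior of $\Gamma^{2W}$. Let $\Psi$ be its convolution with a standard mollifier supported in $B_W$. Then \eqref{Psi} holds because $1/W\le\eta^2$.

\subsubsection*{The supersolution}

For $k\in[-1,1]$ and $(s,z)\in[0,2S]\times A$ let
\[
\Theta_k(s,z)\equiv k\big(\Psi(z)-h(|x|)\big)-(1+k^2)s+Q(s,z)+C_1\eta^2(2S-s),
\]
with $C_1$ such that $|\Delta\Psi|+|\Delta Q|\le C_1\eta^2$. Recall that the time variable is $t=-s$. We claim that $e^{\Theta_k}$ is a supersolution of $v_t=\cL v$ off $Z$, that is,
\begin{equation}\label{super}
-\partial_s\Theta_k-\Delta\Theta_k-|\nabla\Theta_k|^2\ge a(z)\qquad\text{for a.e. }(s,z)\notin Z .
\end{equation}
If $(s,z)\notin Z$ and $z\in\Gamma^W$, then $|z|<R$ and $s<S$, so $Q$ vanishes near $(s,z)$. Hence $|\nabla\Theta_k|\le|k|$, and the left side of \eqref{super} is at least $1\ge a(z)$. If $z\notin\Gamma^W$, then $|\nabla Q|\le12\theta^2$ gives
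\[
|\nabla\Theta_k|^2\le(|k|+13\theta^2)^2\le k^2+27\theta^2 .
\]
So the left side is at least $1-12\eta-27\theta^2\ge1-40\theta^2\ge a(z)$, by \eqref{sizes} and \eqref{lens}.

Now let
\[
\bar u(s,z)\equiv e^{C_2E}\int_{-1}^1e^{\Theta_k(s,z)}\,dk .
\]
For $\ell\in\R$ and $s\ge0$ we have
\[
\int_{-1}^1e^{k\ell-(1+k^2)s}\,dk\ge\frac{e^{I(s,|\ell|)}}{C(1+|\ell|+s)} .
\]
Thus \eqref{apriori}, \eqref{Psi}, and $\log S\le E$ show that $u(-s,z)<\bar u(s,z)$ on $Z$ if $C_2$ is large. The set $Z$ contains the parabolic boundary of the cylinder, $\bar u$ is a supersolution of $v_t=\cL v$ off $Z$, and $u$ is a subsolution by \eqref{kpp}. The maximum principle yields $u(-s,z)\le\bar u(s,z)$ on all of $[0,2S]\times A$.

Finally, let $|y|=|x|$ and $0\le s\le S$. Then $Q(s,y)=0$ and $|\Psi(y)-h(|x|)|\le CE$, so
\[
u(-s,y)\le e^{C_3E-s}.
\]
For small $\theta$ we can take $s\equiv C_3E+1$, because $S=E/\eta^2$. Then $u(-s,y)<\frac12$, and \eqref{after} gives $T(y)\ge-s-C_{1/2}$. Since $T(x)=4C_0E$, this is \eqref{goal}. \hfill$\qed$

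\end{document}
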